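\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oo}{\mathrm{o}}
\DeclareMathOperator{\dv}{div}

\title[The threshold $p=3/2$ in the Serrin problem on annuli]{Rigidity and symmetry breaking for the $p$-Laplace Serrin problem on annuli: the threshold $p=3/2$}
\author{Claude}
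\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $p$-torsion problem on ring-shaped domains of $\R^n$, with homogeneous Dirichlet data and locally constant Neumann data, making no assumption on the critical points of the solution. The behaviour of the problem changes at $p=3/2$, in every dimension. If $1<p\le3/2$, every solution domain lying close enough to a given annulus is itself an annulus. If $p>3/2$, this fails exactly for a sequence of annuli, one for each degree $k\ge2$ of spherical harmonics. In the plane we prove that symmetry breaking nevertheless occurs for every $p\in(1,\infty)$: for each $m\ge2$ there are uncountably many non-radial solutions with exactly $m$ maximum points. For $p\le3/2$ they emerge from a circle rather than from an annulus.
\end{abstract}

\maketitle
\tableofcontents

%----------------------------------------------------------------
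\section{Introduction}

In this paper, we determine which annuli can be approximated by non-radial solutions of the overdetermined $p$-torsion problem, and we construct non-radial planar solutions for every $p$. Given $n\ge2$ and $p\in(1,\infty)$, we consider pairs $(\Om,u)$ such that
\begin{equation}\label{problem}
\begin{cases}
\Delta_pu=-n &\text{in }\Om,\\
u=0 &\text{on }\pa\Om,\\
|\N u|\ \text{is locally constant} &\text{on }\pa\Om.
\end{cases}
\end{equation}
Here $\Om\subset\R^n$ is a \emph{ring-shaped domain}: it is bounded and smooth, and its boundary has exactly two components, an inner one $\Sigma_\ii$ and an outer one $\Sigma_\oo$. In any dimension, we call \emph{annulus} the region between two concentric spheres. Every annulus solves \eqref{problem}. When $n=2$, the function $u$ is the velocity of a power-law fluid flowing along a hollow pipe, $|\N u|^{p-2}$ is its viscosity, and the last condition says that each wall bears a uniform shear stress.

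If $|\N u|$ takes the same value on the whole boundary of a bounded domain, the domain is a ball. This is due to Serrin \cite{Serrin} for $p=2$ and to Garofalo and Lewis \cite{GL} for general $p$. Symmetry theorems for domains with a cavity were obtained by Reichel \cite{Reichel}, Sirakov \cite{Sirakov}, and Cao, Wei and Zhan \cite{CWZ}. They require different Dirichlet values on the two walls, and so they do not cover \eqref{problem}.

For $p=n=2$, problem \eqref{problem} was studied by Agostiniani, Borghini and Mazzieri \cite{ABM}, who proved two complementary results. A solution with infinitely many maximum points is radial; without this hypothesis, non-radial solutions bifurcate from annuli. The construction was inspired by that of Kamburov and Sciaraffia \cite{KS} for other boundary data. Cerezo, Fern\'andez and Mira \cite{CFM} later found global families of such domains, given by elliptic functions. Rigidity results for $p=2$ in higher dimensions are contained in \cite{ABBM}.

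The quasilinear case was taken up by Agostiniani and Bernardini \cite{AB}, whose work is our starting point. For $n=2$ and $1<p<2$, they prove that a solution of \eqref{problem} is radial provided that its set ${\rm MAX}(u)$ of maximum points is a smooth closed curve, that there are no other critical points, and that $u$ has a prescribed expansion along that curve. This leaves a basic question: for $p\ne2$, is any hypothesis on ${\rm MAX}(u)$ needed at all? To our knowledge, no non-radial solution was known for any $p\neq2$. The obstacle to the usual bifurcation argument is that the equation loses ellipticity along a whole hypersurface, the \emph{core} sphere on which the radial solution attains its maximum.

We show that this obstacle reflects a real change in the set of solutions. For $0<a<1$ we write $\mathbb A_a=\{a<|x|<1\}$.

\begin{definition}
A domain $\Om$ is \emph{$\delta$-close} to $\mathbb A_a$ if
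\[
\{a+\delta<|x|<1-\delta\}\subset\Om\subset\{a-\delta<|x|<1+\delta\}.
\]
We say that $\mathbb A_a$ is \emph{rigid} if, for some $\delta>0$, every ring-shaped domain which solves \eqref{problem} and is $\delta$-close to $\mathbb A_a$ is an annulus.
\end{definition}

Our first result says that, for strongly shear-thinning fluids, all the bifurcations of the Newtonian case disappear.

\begin{theorem}\label{thm:rigid}
Let $n\ge2$ and $1<p\le3/2$. Then $\mathbb A_a$ is rigid for every $a\in(0,1)$.
\end{theorem}

The exponent $3/2$ is sharp in every dimension, and above it we identify all the annuli that are not rigid. We denote by $D_k$ the dihedral group of order $2k$.

\begin{theorem}\label{thm:bif}
Let $n\ge2$ and $p>3/2$. There is a sequence $0<a_2<a_3<\dots$, depending on $n$ and $p$ and converging to $1$, with the following properties.
\begin{itemize}
\item[i.] The annulus $\mathbb A_a$ is rigid if and only if $a\notin\{a_k:k\ge2\}$.
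\item[ii.] Up to a translation, every solution sufficiently close to $\mathbb A_{a_k}$ is invariant under the isotropy group of a nonzero spherical harmonic of degree $k$. In particular, if $n=2$, it is invariant under a copy of $D_k$.
\end{itemize}
\end{theorem}

In view of Theorem \ref{thm:rigid}, one might expect all solutions to be radial when $p\le3/2$. Our last result shows that this is false. In the setting of \cite{AB}, some additional hypothesis is therefore necessary for every $p$.

\begin{theorem}\label{thm:plane}
Let $n=2$, $1<p<\infty$ and $m\ge2$. There are uncountably many pairwise non-similar ring-shaped domains, with analytic boundary and symmetry group $D_m$, which solve \eqref{problem} and for which $u$ has exactly $m$ maximum points. If $p\le3/2$, a sequence of them converges, after rescaling, to a circle.
\end{theorem}

We do not classify the solutions which are far from annuli. We also leave open the existence of non-radial solutions when $n\ge3$ and $p\le3/2$.

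Let us explain the origin of the threshold. At distance $t$ from the core, the viscosity of the radial solution is of order $t^{(p-2)/(p-1)}$, which is integrable if and only if $p>3/2$. When it is not integrable, a first-order variation of $u$ has to be constant along the core. On the other hand, identity \eqref{key} below shows that the oscillation of this variation along the core is the only source of bifurcation. This does not yet prove Theorem \ref{thm:rigid}, because the two sides of the core then decouple, and the linearized problem no longer detects a translation of one wall relative to the other. We exclude this motion by a nonlinear comparison with a model solution having two centres.

Theorem \ref{thm:plane} cannot come from local bifurcation when $p\le3/2$. We regularize the operator, continue its non-radial solutions up to a prescribed amplitude, and show that they survive when the regularization is removed.

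Some of our tools have known origins. Lemma \ref{lem:weight} is a uniform version of a summability estimate of Damascelli and Sciunzi \cite{DS}, from which the exponent $3/2$ is familiar as the limit for the integrability of $|\N u|^{p-2}$. The preservation of monotonicity along a branch, by means of the Hopf and Serrin lemmas, is standard in the theory of water waves; see \cite{CS}.

The paper is organized as follows. Section \ref{sec:prelim} describes the model solutions and the regularity results that we use. In Section \ref{sec:lin} we linearize the problem across the core, and in Section \ref{sec:spec} we study the resulting operator. Sections \ref{sec:rigid}, \ref{sec:bif} and \ref{sec:plane} contain the proofs of Theorems \ref{thm:rigid}, \ref{thm:bif} and \ref{thm:plane}, respectively. Throughout, $p'=p/(p-1)$ and $x=r\theta$ with $\theta\in\mathbb S^{n-1}$. The space of spherical harmonics of degree $k$ is $\cH_k$, and $\lambda_k=k(k+n-2)$.

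%----------------------------------------------------------------
\section{Preliminary results}\label{sec:prelim}

\subsection{Model solutions}
For $\mu\in[0,1]$ let $\A_\mu(\xi)=(\mu^2+|\xi|^2)^{(p-2)/2}\xi$, and let $\A=\A_0$. With $b=\mu+|\xi|+|\xi'|$, we have the standard inequalities
\begin{equation}\label{mono}
\begin{split}
\big(\A_\mu(\xi)-\A_\mu(\xi')\big)\cdot(\xi-\xi')&\ge c\,b^{p-2}|\xi-\xi'|^2,\\
|\A_\mu(\xi)-\A_\mu(\xi')|&\le C\,b^{p-2}|\xi-\xi'|.
\end{split}
\end{equation}
The \emph{$\mu$-torsion function} of $\Om$ is the weak solution of
\begin{equation}\label{reg}
\dv\A_\mu(\N u)=-n\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om.
\end{equation}
On an annulus $\{r_\ii<r<r_\oo\}$ it is a radial function $U(r)$, and
\begin{equation}\label{model}
\A_\mu(\N U)=X(r)\,\theta,\qquad X(r)=R^nr^{1-n}-r,
\end{equation}
for some \emph{core radius} $R\in(r_\ii,r_\oo)$. This formula extends $U$ to all $r>0$. The function $X$ is decreasing and strictly convex, and
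\begin{equation}\label{Xprop}
X(R)=0,\qquad X'(R)=-n,\qquad (r^{n-1}X')'=(n-1)r^{n-3}X.
\end{equation}
For $\mu=0$ we have $|U'|=|X|^{p'-1}$, and we set
\[
\omega=|U'|^{p-2}=|X|^{\frac{p-2}{p-1}}.
\]
Thus $1/\omega$ is always integrable on $(r_\ii,r_\oo)$, while $\omega$ is integrable if and only if $p>3/2$.

Fix $\alpha\in(0,1)$. For a small pair $\eta=(\eta_\ii,\eta_\oo)\in C^{2,\alpha}(\mathbb S^{n-1})^2$, whose norm we denote by $\|\eta\|$, let
\[
\Om_\eta=\{r_\ii-\eta_\ii(\theta)<r<r_\oo+\eta_\oo(\theta)\}.
\]
Let $u$ be its $\mu$-torsion function and $\nu$ its exterior unit normal. We regard the two restrictions of $\pa_\nu u$ to the walls as functions of $\theta$, and subtract from each its mean value. The resulting pair is denoted by $N_\mu(\eta)\in C^{1,\alpha}(\mathbb S^{n-1})^2$. Problem \eqref{problem} for $\Om_\eta$ reads $N_0(\eta)=0$.

\subsection{Regularity}
We use the following known facts.
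\begin{itemize}
\item[(R1)] Bounded solutions of \eqref{reg} satisfy local $C^{1,\beta}$ estimates, for some $\beta>0$ and uniformly in $\mu$, in the interior and up to boundary portions with H\"older continuous normal \cite{Lieberman}. They are analytic where $\mu+|\N u|>0$.
\item[(R2)] If $|\N u|$ is a positive constant on such a portion, then the portion is analytic and $u$ is analytic up to it \cite{KN,KNS}. The proof, by the hodograph transform and Schauder theory, bounds all derivatives in terms of the $C^{1,\beta}$ bounds and of a lower bound for that constant.
\item[(R3)] There is $\bar\e>0$ with the following property \cite[Theorem 1.1]{FL}. Let $v\ge0$ solve $\Delta_pv=g$ in $B_1\cap\{v>0\}$, with $|\N v|=1$ on the free boundary $B_1\cap\pa\{v>0\}$, which contains $0$. If $g$ is continuous, $|g|\le\bar\e$ and $(x_n-\bar\e)^+\le v\le(x_n+\bar\e)^+$, then in $B_{1/2}$ the free boundary is a $C^{1,\beta}$ graph with universal bounds.
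\end{itemize}

\begin{lemma}\label{lem:graph}
Let $\Om_j$ be solutions of \eqref{problem} which are $\delta_j$-close to $\mathbb A_a$, with $\delta_j\to0$. Then, for large $j$, $\Om_j=\Om_{\eta_j}$ with $\eta_j\to0$ in $C^\infty$.
\end{lemma}

\begin{proof}
By comparison with radial solutions, $u_j\to U$ uniformly, all functions being extended by zero. The annulus $\{a+\delta_j<r<\min_{\Sigma_\oo}|x|\}$ is contained in $\Om_j$, the annulus $\{a-\delta_j<r<\max_{\Sigma_\oo}|x|\}$ contains $\Om_j$, and both touch $\Sigma_\oo$. Comparing gradients at the contact points, we see that the constant value of $|\N u_j|$ on $\Sigma_\oo$ tends to $|U'(1)|$. The same argument applies to $\Sigma_\ii$.

Fix a small $s>0$. For large $j$ and every $x_0\in\pa\Om_j$, the function $u_j(x_0+s\,\cdot)/(s|\N u_j(x_0)|)$ satisfies the assumptions of (R3) after a rotation. By (R1) and (R2), in balls of a fixed radius the boundaries are single graphs with uniform bounds on all derivatives. Since they converge uniformly to $\pa\mathbb A_a$, they converge smoothly.
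\end{proof}

By the implicit function theorem, each wall of $\Om_j$ has a \emph{centre}, tending to the origin, with respect to which its radial function has no component in $\cH_1$.

%----------------------------------------------------------------
\section{Linearization across the core}\label{sec:lin}

We fix an annulus $\Om_0=\{r_\ii<r<r_\oo\}$, and let $U$ be its $0$-torsion function. An asterisk stands for either of the indices $\ii,\oo$, and we put $J_\ii=(r_\ii,R)$ and $J_\oo=(R,r_\oo)$.

Away from the core, the linearized equation is $\dv(D\A(\N U)\N w)=0$. For $w=f(r)Y(\theta)$, with $Y\in\cH_k$, it becomes
\begin{equation}\label{ode}
\Phi'=\lambda_k\,r^{n-3}\omega f,\qquad\text{where}\quad\Phi=(p-1)\,r^{n-1}\omega f'.
\end{equation}
The issue is to find the correct transmission condition at $r=R$.

\begin{definition}\label{def:adm}
A function $f\in W^{1,1}(r_\ii,r_\oo)$, solving \eqref{ode} in $J_\ii\cup J_\oo$, is \emph{admissible} if
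\begin{itemize}
\item[i.] $\Phi$ is continuous at $R$, in the case where $p>3/2$ or $k=0$;
\item[ii.] $f(R)=0$, in the case where $p\le3/2$ and $k\ge1$.
\end{itemize}
\end{definition}

An admissible function is determined by its values at $r_\ii$ and $r_\oo$. In the first case this holds because $(f\Phi)'=\Phi f'+\lambda_kr^{n-3}\omega f^2\ge0$. In the second case it follows from the maximum principle on each $J_*$.

\subsection{The collars}\label{sub:collars}
Fix an annulus $S\Subset\Om_0$, centred at the origin and containing the core. In the two collars forming $\Om_\eta\setminus\overline S$, consider the equation in \eqref{reg}, with datum $0$ on $\pa\Om_\eta$ and datum $g\in C^{2,\alpha}(\pa S)$ on $\pa S$. Since $\N U\neq0$ in the collars, we can pull the problem back to a fixed domain and use the implicit function theorem in $C^{2,\alpha}$. The solution thus depends smoothly on $(\mu,\eta,g)$ near $(0,0,U|_{\pa S})$. So do its Neumann data on $\pa\Om_\eta$, with mean values removed, which we call $\widehat N(\mu,\eta,g)$.

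At the base point, the differential of $\widehat N$ with respect to $(\eta,g)$ maps $(\phi,\gamma)$ to the mean-free part of
\begin{equation}\label{dN}
\pa_\nu w+U''\phi.
\end{equation}
Here $w$ solves the linearized equation in the collars, with $w=|U'|\phi$ on $\pa\Om_0$ and $w=\gamma$ on $\pa S$. In particular, $\pa_\eta\widehat N$ is a Dirichlet-to-Neumann operator, up to positive factors and lower order terms. It is Fredholm of index zero between the spaces of mean-free pairs.

As $(\mu,\eta)\to(0,0)$, the $\mu$-torsion function $u$ of $\Om_\eta$ tends to $U$ in $C^1$, by (R1). The convergence is smooth on compact subsets of $\Om_0$ which avoid the core. By uniqueness for the Dirichlet problem,
\begin{equation}\label{factor}
N_\mu(\eta)=\widehat N(\mu,\eta,u|_{\pa S}).
\end{equation}

\subsection{The core}

\begin{lemma}\label{lem:weight}
Let $0\le q<p-1$. For small $(\mu,\eta)$, the function $b=\mu+|\N u|$ satisfies $\int_{S\cap\{b>0\}}b^{-q}\le C$, with $C$ independent of $(\mu,\eta)$.
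\end{lemma}

\begin{proof}
Each derivative $v=\pa_lu$ solves $\dv(D\A_\mu(\N u)\N v)=0$ where $b>0$. Let $T_s$ be the truncation at the levels $\pm s$. We test this equation in $S$ with $T_s(v)-T_\e(v)$, which vanishes near the critical set. The boundary terms on $\pa S$ are $O(s)$. Letting $\e\to0$ and summing over $l$, we get
\[
\int_{S\cap\{0<b<s\}}b^{p-2}|D^2u|^2\le Cs.
\]
Equation \eqref{reg} gives $b^{p-2}|D^2u|\ge c$ where $b>0$. Hence $|S\cap\{s/2\le b<s\}|\le Cs^{p-1}$, and a dyadic summation concludes the proof.
\end{proof}

\begin{prop}\label{prop:lin}
There is a Fredholm operator $\cL$ such that, whenever $0\le\mu_j\to0$ and $\|\eta_j\|+\|\tilde\eta_j\|\to0$,
\begin{equation}\label{strict}
N_{\mu_j}(\eta_j)-N_{\mu_j}(\tilde\eta_j)=\cL(\eta_j-\tilde\eta_j)+o(\|\eta_j-\tilde\eta_j\|)\qquad\text{in }C^{1,\alpha}.
\end{equation}
It vanishes on constants and has index zero on mean-free pairs. For $k\ge1$, $Y\in\cH_k$ and $\xi\in\R^2$, we have $\cL(\xi Y)=(M_k\xi)Y$, where
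\begin{equation}\label{Mk}
(M_k\xi)_*=\pa_\nu f(r_*)+U''(r_*)\,\xi_*
\end{equation}
and $f$ is the admissible function with $f(r_*)=|U'(r_*)|\,\xi_*$.
\end{prop}

\begin{proof}
Let $u_j$ and $\tilde u_j$ be the two $\mu_j$-torsion functions. With $\e_j=\|\eta_j-\tilde\eta_j\|>0$, set
\[
\phi_j=\frac{\eta_j-\tilde\eta_j}{\e_j},\qquad w_j=\frac{u_j-\tilde u_j}{\e_j},\qquad F_j=\frac{\A_{\mu_j}(\N u_j)-\A_{\mu_j}(\N\tilde u_j)}{\e_j}.
\]
The gradient bound and the comparison principle give $|w_j|\le C\|\phi_j\|_\infty$ in $\Om_{\eta_j}\cap\Om_{\tilde\eta_j}$. Along a subsequence, $\phi_j$ converges in $C^2$ to some $\phi\in C^{2,\alpha}$, and $w_j$ converges locally smoothly, away from the core, to a solution $w$ of the linearized equation. By Subsection \ref{sub:collars}, $w=|U'|\phi$ on $\pa\Om_0$.

We claim that the spherical harmonic components of $w$ are admissible. Let $\omega_j=(\mu_j+|\N u_j|+|\N\tilde u_j|)^{p-2}$. Where the base of this power vanishes, so do $F_j$ and $\N w_j$, and we disregard that set. Since $\dv F_j=0$, inequalities \eqref{mono} yield
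\begin{equation}\label{energy}
\int_S\Big(\omega_j|\N w_j|^2+\frac{|F_j|^2}{\omega_j}\Big)\le C\int_SF_j\cdot\N w_j=C\int_{\pa S}w_jF_j\cdot\nu\le C.
\end{equation}

If $p>3/2$, then $|p-2|<p-1$. By Lemma \ref{lem:weight}, both $\omega_j$ and $1/\omega_j$ are bounded in some Lebesgue space with exponent larger than one. By \eqref{energy} and H\"older's inequality, the same is true of $\N w_j$ and $F_j$. Therefore $w\in W^{1,1}(S)$, and the linearized equation holds in the sense of distributions across the core. This proves the claim in this case.

If $p\le3/2$, then $\omega_j\ge c$, so that $w\in W^{1,2}(S)$. Fatou's lemma gives $\int_S\omega|\N w|^2<\infty$. A component $f$ of degree $k\ge1$ is thus continuous and satisfies $\int\omega f^2dr<\infty$. Since $\omega$ is not integrable, $f(R)=0$. For $k=0$, it suffices to note that $F_j$ has the same flux through the two components of $\pa S$. The claim is proved.

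It follows that $w=w_\phi$ is uniquely determined by $\phi$. Choosing $\eta_j=\phi/j$ and $\tilde\eta_j=0$, we see that $w_\phi$ exists for every $\phi$. It depends linearly on $\phi$, and $|w_\phi|\le C\|\phi\|_\infty$. By interior estimates, $K\phi=w_\phi|_{\pa S}$ defines a compact operator between the $C^{2,\alpha}$ spaces, and $w_j|_{\pa S}-K\phi_j\to0$ in $C^{2,\alpha}$. In view of \eqref{factor} and \eqref{dN}, the operator $\cL=\pa_\eta\widehat N+\pa_g\widehat N\circ K$ has all the required properties.
\end{proof}

%----------------------------------------------------------------
\section{The kernel of the linearized problem}\label{sec:spec}

Put $d_*=(p-1)r_*^{n-1}|X(r_*)|$ and $Q_k={\rm diag}(d_\ii,d_\oo)\,M_k$.

\begin{lemma}\label{lem:key}
For $k\ge1$ and for $\xi$ and $f$ as in Proposition \ref{prop:lin},
\begin{equation}\label{key}
(Q_k\xi)_*=(\lambda_k-\lambda_1)\int_{J_*}r^{n-3}|X|f\,dr-nR^{n-1}f(R).
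\end{equation}
\end{lemma}

\begin{proof}
Consider the Wronskian
\[
\psi=U'\Phi-r^{n-1}X'f=r^{n-1}\big((p-1)Xf'-X'f\big).
\]
From \eqref{Xprop}, \eqref{ode} and $X'=(p-1)\omega U''$, we get $\psi'=(\lambda_k-\lambda_1)r^{n-3}Xf$. In particular, $\psi$ has one-sided limits at $R$. Since $f'$ is integrable, $Xf'\to0$ along a sequence on each side, so both limits equal $nR^{n-1}f(R)$. Finally, \eqref{Mk} says that $\psi(r_*)=-(Q_k\xi)_*$. Integrating $\psi'$ over $J_*$ gives \eqref{key}.
\end{proof}

\begin{corollary}\label{cor:stable}
If $p\le3/2$, then $Q_1=0$, and for every $k\ge2$ the matrix $Q_k$ is diagonal and positive definite.
\end{corollary}

\begin{proof}
We have $f(R)=0$. By the maximum principle, $f$ equals $\xi_*$ times a fixed positive function on $J_*$. Now apply \eqref{key}.
\end{proof}

\begin{prop}\label{prop:spec}
Let $p>3/2$. For every annulus $\mathbb A_a$, the matrices $Q_k=Q_k(a)$ are symmetric and $\ker Q_1$ is spanned by $(-1,1)$. There is a sequence $0<a_2<a_3<\dots$, converging to $1$, such that for $k\ge2$:
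\begin{itemize}
\item[i.] $Q_k(a)$ is positive definite if $a<a_k$;
\item[ii.] $Q_k(a_k)$ is nonnegative, and its kernel is spanned by a vector with positive entries;
\item[iii.] $\det Q_k(a)<0$ if $a>a_k$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the quadratic form
\begin{equation}\label{form}
\mathcal Q_\lambda(f)=\int_{r_\ii}^{r_\oo}\big((p-1)r^{n-1}f'^2+\lambda r^{n-3}f^2\big)\,\omega\,dr-\sum_*\frac{r_*^{n-1}|X'(r_*)|}{|U'(r_*)|}f(r_*)^2 .
\end{equation}
Admissible functions minimize $\mathcal Q_{\lambda_k}$ for given boundary values. Integrating by parts, we see that $Q_k$ is the symmetric matrix for which $\xi\cdot Q_k\xi=\mathcal Q_{\lambda_k}(f)$.

Since $\omega$ and $1/\omega$ are integrable, the values of $\lambda$ for which $\mathcal Q_\lambda$ is degenerate are the eigenvalues of a regular Sturm--Liouville problem with separated boundary conditions. They are simple and form a decreasing sequence, and the $l$-th eigenfunction has exactly $l-1$ zeros; see \cite{Zettl}. By \eqref{Xprop}, $U'$ is an eigenfunction with eigenvalue $\lambda_1$. This identifies $\ker Q_1$. As $U'$ has one zero, there is exactly one eigenvalue $\Lambda(a)>\lambda_1$. It is invariant under scaling and continuous in $a$, and its eigenfunction $f$ is positive.

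Thus, for $k\ge2$, the matrix $Q_k(a)$ is singular only if $\Lambda(a)=\lambda_k$. It is positive definite if $\Lambda(a)<\lambda_k$ and has a negative eigenvalue if $\Lambda(a)>\lambda_k$. All the assertions follow by continuity, once we prove that $\Lambda$ is strictly increasing, that $\Lambda(1^-)=\infty$, and that $\Lambda(0^+)<\lambda_2$.

We rescale so that $R=1$ and put $\kappa=\Lambda-\lambda_1>0$. Now $X$ and $U'$ do not depend on $a$. As $a$ increases, the interval $(r_\ii,r_\oo)$ shrinks at both ends. Passing from a larger interval to a smaller one decreases $\mathcal Q_\Lambda(f)$ by
\[
\int\Big((p-1)r^{n-1}|U'|^p\big((f/U')'\big)^2+\kappa\,r^{n-3}\omega f^2\Big)dr>0,
\]
where the integral is taken over the removed parts. Hence $\Lambda$ is strictly increasing. Testing \eqref{form} with a constant shows that $\Lambda(1^-)=\infty$.

Let now $a\to0$, so that $r_\ii\to0$. We have to show that eventually $\kappa<\lambda_2-\lambda_1=n+1$. By strict convexity, $X(1-t)>|X(1+t)|$ for $0<t<1$. Since $\int_{J_\ii}|X|^{p'-1}=\int_{J_\oo}|X|^{p'-1}$, we get $r_\oo>2$ for small $a$, and $r_\oo\to\infty$ if $p\le n$. Normalize $f(1)=1$. The proof of Lemma \ref{lem:key} gives
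\begin{equation}\label{sides}
n=\kappa\int_{J_*}|r^{n-2}-r^{-2}|\,f\,dr\qquad\text{for both }*=\ii\text{ and }*=\oo.
\end{equation}
As $\Phi$ is increasing, $f\ge1$ on at least one of the two intervals. Therefore $\kappa\le n/\min\{I_\ii,I_\oo\}$, where $I_*=\int_{J_*}|r^{n-2}-r^{-2}|\,dr$. Clearly $I_\ii\to\infty$. If $n\ge3$, then $I_\oo\ge1$ and so $\kappa\le n$. If $n=2$ and $p\le2$, then $I_\oo\to\infty$ and so $\kappa\to0$.

It remains to treat $n=2<p$. In the variable $s=\log r$, the equation is
\[
(p-1)(\omega f_s)_s=\Lambda\omega f,\qquad \omega=|2\sinh s|^{\frac{p-2}{p-1}}.
\]
Suppose that $\kappa\ge3$ for all $a$. Positivity of $f$ on both sides of $s=0$ bounds its flux at that point. We can thus let $a\to0$ along a sequence, and obtain a solution $f\ge0$ on $(-\infty,\log2]$ with value $1$ at $s=0$. By \eqref{sides}, it tends to zero along a sequence $s\to-\infty$. For $s<0$,
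\[
(p-1)(\omega e^s)_s=\big(p-1+(p-2)\coth s\big)\,\omega e^s\le\omega e^s,
\]
so the maximum principle gives $f\le e^s$ there. The even part of $f$ solves the same equation, with value $1$ and zero flux at $s=0$; hence it is at least $1$. Consequently $f\ge2-1/r$ for $1<r<2$, and \eqref{sides} yields
\[
2\ge3\int_1^2\Big(1-\frac1{r^2}\Big)\Big(2-\frac1r\Big)dr=3\Big(\frac{11}8-\log2\Big)>2,
\]
a contradiction.
\end{proof}

%----------------------------------------------------------------
\section{The rigidity result for $p\le3/2$}\label{sec:rigid}

Since $Q_1=0$, the linearized problem allows the two walls to be translated independently. We therefore compare the solution with a model having two centres.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Consider a sequence of solutions as in Lemma \ref{lem:graph}. We prove that they are eventually annuli. We drop the index $j$; constants do not depend on it, and $o(1)$ refers to $j\to\infty$.

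Translate the domain so that the centre of $\Sigma_\oo$ is the origin. Let $z=\e e$ be the centre of $\Sigma_\ii$, where $\e\ge0$ and $|e|=1$. Then
\[
\Sigma_\oo=\{(r_\oo+\eta_\oo(\theta))\theta\},\qquad\Sigma_\ii=\{z+(r_\ii-\eta_\ii(\theta))\theta\},\qquad\eta_\ii,\eta_\oo\perp\cH_0\oplus\cH_1,
\]
with $(r_\ii,r_\oo)\to(a,1)$ and $\e+\|\eta\|\to0$. Let $U$ be the radial solution in $\{r_\ii<r<r_\oo\}$, let $R$ be its core radius, and put $t=|x|-R$. We define
\[
V_\oo=\big(U(|x|)-U(R)\big)\mathbf 1_{\{|x|>R\}},\qquad V_\ii=\big(U(|x-z|)-U(R)\big)\mathbf 1_{\{|x-z|<R\}},
\]
and then
\[
V=U(R)+V_\oo+V_\ii,\qquad w=u-V,\qquad F=\A(\N u)-\A(\N V),\qquad b=|\N u|+|\N V|.
\]
By \eqref{model},
\begin{equation}\label{defect}
\dv(F+E)=n\big(\mathbf 1_{B_R(z)}-\mathbf 1_{B_R}\big)\quad\text{in }\Om,
\end{equation}
where $E=\A(\N V)-\A(\N V_\oo)-\A(\N V_\ii)$ satisfies $|E|\le C\e\,\mathbf 1_{\{0<t<\e\}}$. Finally, let
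\[
\cW=\int_\Om F\cdot\N w,\qquad\sigma=\|\eta\|+\cW^{1/2}.
\]
By \eqref{mono}, $\cW$ is comparable with $\int_\Om b^{p-2}|\N w|^2$.

\smallskip
\emph{Step 1: we have}
\begin{equation}\label{step1}
|w|\le C\|\eta\|\ \text{ and }\ |\N w|\le C\sigma\ \text{ on }\pa\Om,\qquad\|\eta\|\le o(1)\,\sigma .
\end{equation}
The first bound is clear, and for the others we may assume $\sigma>0$. Since $b^{p-2}\ge c$, the function $w/\sigma$ is bounded in $W^{1,2}(\Om)$. By interior estimates it is bounded in $C^3$ near $\pa S$, where $S$ is a fixed annulus around the core. We apply Subsection \ref{sub:collars} to each collar, using its own centre. This gives the second bound. Denoting by $\gamma$ the pair of traces of $w/\sigma$ on the interior sides of the collars, it also gives
\begin{equation}\label{collareq}
\pa_\eta\widehat N\,(\eta/\sigma)+\pa_g\widehat N\,\gamma\to0\qquad\text{in }C^{1,\alpha}.
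\end{equation}
As $\pa_\eta\widehat N$ is Fredholm and $\gamma$ is precompact, $\eta/\sigma$ converges in $C^{2,\alpha}$, along a subsequence, to some $\phi$. A further subsequence of $w/\sigma$ converges to a $W^{1,2}$ function $w_\infty$, which solves the linearized equation off the core and equals $|U'|\phi$ on the boundary. Fatou's lemma gives $\int\omega|\N w_\infty|^2<\infty$. As in the proof of Proposition \ref{prop:lin}, the components of $w_\infty$ of positive degree are then admissible. By \eqref{collareq} and Corollary \ref{cor:stable}, $\phi$ has no component of degree $k\ge2$. Hence $\phi=0$, and \eqref{step1} follows. In particular, $\sigma^2\le2\cW$.

\smallskip
\emph{Step 2: we have}
\begin{equation}\label{lower}
\e^{p'}\le C\cW.
\end{equation}
Testing \eqref{defect} with $e\cdot x$, we get
\[
n|B_R|\,\e=\int_{\pa\Om}(e\cdot x)\,F\cdot\nu-\int_\Om(F+E)\cdot e\le C\sigma+\int_\Om|F|+C\e^2.
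\]
Since $p<2$, inequalities \eqref{mono} give $|F|\le C|\N w|^{p-1}$, and thus $|F|^{p'}\le C|F||\N w|\le CF\cdot\N w$. Hence $\e\le C(\cW^{1/2}+\cW^{1/p'})\le C\cW^{1/p'}$.

\smallskip
\emph{Step 3: for every $\tau$ with $2\e<\tau\le1$,}
\begin{equation}\label{layer}
\int_\Om\frac{|\N w|^2}b+\int_{\Om\cap\{|t|<\tau\}}|\N w|\le C\Big(\frac\cW\tau+\tau^{p'}\Big),
\end{equation}
\emph{with $C$ independent of $\tau$.}
Where $b^{p-1}\ge\tau$, the first integrand is at most $\tau^{-1}b^{p-2}|\N w|^2$. Elsewhere it is at most $b\le\tau^{p'-1}$. The latter set is contained in $\{|t|\le C\tau\}$, because $|\N V|^{p-1}\ge c|t|$ for $|t|\ge2\e$. This bounds the first integral. For the second one, use $|\N w|\le|\N V|+3|\N w|^2/b$, together with $|\N V|\le C\tau^{p'-1}$ on $\{|t|<\tau\}$.

\smallskip
\emph{Step 4: for the same values of $\tau$,}
\begin{equation}\label{force}
\Big|\int_{\pa B_R}w\;e\cdot\theta\,\Big|\le C\Big(\frac\cW\tau+\tau^{p'}\Big).
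\end{equation}
In $\Om^+=\Om\cap\{t>0\}$, put
\[
w_\oo=u-U(R)-V_\oo,\qquad F_\oo=\A(\N u)-\A(\N V_\oo),\qquad A=D\A(\N V_\oo),
\]
and let $h=\pa_eV_\oo$ and $H=A\N h=\pa_e(X\theta)$. The fields $F_\oo$ and $H$ are divergence free and bounded, and $H\cdot\theta=X'\,e\cdot\theta$. The function $h$ is Lipschitz and vanishes on $\pa B_R$. Since $A$ is symmetric, the divergence theorem gives
\begin{equation}\label{green}
n\int_{\pa B_R}w_\oo\;e\cdot\theta=\int_{\Sigma_\oo}(hF_\oo-w_\oo H)\cdot\nu-\int_{\Om^+}(F_\oo-A\N w_\oo)\cdot\N h.
\end{equation}
We now use the Neumann condition. On $\Sigma_\oo$, it implies that
\[
F_\oo\cdot\nu=c_0-X'(r_\oo)\eta_\oo+O(\sigma^2),\qquad w_\oo=-U'(r_\oo)\eta_\oo+O(\sigma^2),
\]
where $c_0=O(\sigma)$ is a constant. Up to errors $O(\sigma)$, the functions $h$ and $H\cdot\nu$ are constant multiples of $e\cdot\theta$, and the area element is $r_\oo^{n-1}d\theta$. As $\eta_\oo\perp\cH_1$, the integral over $\Sigma_\oo$ is $O(\sigma^2)=O(\cW)$.

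For the last integral in \eqref{green}, we use the inequality
\[
|\A(\xi')-\A(\xi)-D\A(\xi)(\xi'-\xi)|\le C|\xi|^{p-2}\frac{|\xi'-\xi|^2}{|\xi|+|\xi'|}.
\]
It follows from Taylor's formula if $|\xi'-\xi|\le|\xi|/2$, and from \eqref{mono} and $p<2$ otherwise. Moreover, $|\N V_\oo|^{p-2}|\N h|\le C|H|\le C$. On $\{t\ge\e\}$ we have $w_\oo=w$, so the integrand is at most $C|\N w|^2/b$ in absolute value. On $\{0\le t<\e\}$, the function $w_\oo-w=V_\ii$ is $O(\e^{p'})$ and its gradient is $O(\e^{p'-1})$. There the integrand is at most $C|\N w_\oo|\le C|\N w|+C\e^{p'-1}$. Thus \eqref{force} follows from \eqref{green} and \eqref{layer}.

\smallskip
\emph{Step 5: conclusion.}
By the divergence theorem,
\[
\int_\Om w\big(\mathbf 1_{B_R(z)}-\mathbf 1_{B_R}\big)=\int_0^1\!\!\int_{\pa B_R(sz)}w\;z\cdot\nu\,ds=\e\int_{\pa B_R}w\;e\cdot\theta+O\Big(\e\int_{\{|t|\le\e\}}|\N w|\Big).
\]
We test \eqref{defect} with $w$ and use \eqref{step1}, \eqref{layer} and \eqref{force}. This gives
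\[
\cW\le C\|\eta\|\sigma+C_1\e\Big(\frac\cW\tau+\tau^{p'}\Big)\le\Big(o(1)+\frac{C_1\e}\tau\Big)\cW+C_1\e\,\tau^{p'},
\]
where $C_1\ge1$ does not depend on $\tau$. If $\e>0$, the choice $\tau=4C_1\e$ yields $\cW\le C\e^{p'+1}$, which contradicts \eqref{lower} for large $j$. Hence $\e=0$. The last display then gives $\cW=0$, and \eqref{step1} gives $\eta=0$. Therefore $\Om$ is an annulus.
\end{proof}

%----------------------------------------------------------------
\section{Bifurcation for $p>3/2$}\label{sec:bif}

\begin{proof}[Proof of Theorem \ref{thm:bif}]
Let $(a_k)$ be given by Proposition \ref{prop:spec}. By Lemma \ref{lem:graph}, it is enough to study the equation $N_0(\eta)=0$ for small $\eta$. After a translation, $\eta_\oo\perp\cH_1$.

Let $P\eta$ consist of the mean values of $\eta_\ii$ and $\eta_\oo$, of the component of $\eta_\oo$ in $\cH_1$ and, if $a=a_k$, of the component of $\eta_\oo$ in $\cH_k$. By Proposition \ref{prop:spec}, the Fredholm operator $\cL$ is injective on $\ker P$, and hence $\|\cL\phi\|_{C^{1,\alpha}}\ge c\|\phi\|$ there. It follows from \eqref{strict} that two small solutions with $P\eta=P\tilde\eta$ coincide.

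If $a$ is not one of the $a_k$, we compare $\eta$ with the pair of its mean values, and conclude that $\mathbb A_a$ is rigid. If $a=a_k$, we compare $\eta$ with $\eta\circ T$, where $T\in O(n)$ preserves the component of $\eta_\oo$ in $\cH_k$. This proves ii; if that component vanishes, the domain is an annulus.

It remains to show that $\mathbb A_{a_k}$ is not rigid. Let $G=D_k\times O(n-2)$ if $n=2$ or $k$ is odd, and $G=O(1)\times O(n-1)$ otherwise. Then $G$ fixes no nonzero element of $\cH_1$, and its fixed subspace in $\cH_k$ is one-dimensional. This subspace is spanned by $Y={\rm Re}(x_1+ix_2)^k$ in the first case, and by a zonal harmonic $Y$ in the second.

We work with $G$-invariant mean-free pairs, and write $N^a$ for the map $N_0$ relative to $\mathbb A_a$. Choose $\zeta\in\R^2$ outside the range of $M_k(a_k)$, and consider the system
\begin{equation}\label{LS}
N^a(\eta)=h\,\zeta Y,\qquad\int_{\mathbb S^{n-1}}\eta_\oo Y=s,
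\end{equation}
in the unknowns $\eta$ and $h\in\R$. Its linearization at $a=a_k$, $\eta=0$ is invertible. A change of $a$ amounts to adding a constant to $\eta_\ii$. So, by \eqref{strict}, the map $N^a(\eta)-\cL\eta$ has an arbitrarily small Lipschitz constant near $(a_k,0)$. By the contraction principle, \eqref{LS} has a solution $(\eta,h)(a,s)=O(|s|)$, which is continuous for $(a,s)$ near $(a_k,0)$.

For fixed $a$ near $a_k$, we apply Proposition \ref{prop:lin} to $\mathbb A_a$. It shows that $(\eta,h)(a,s)/s$ converges, as $s\to0$, to the solution of the linearized system. That solution involves only the harmonic $Y$. By Cramer's rule,
\[
\lim_{s\to0}\frac{h(a,s)}s=c(a)\det Q_k(a),
\]
where $c(a)$ is continuous and nonzero. By Proposition \ref{prop:spec}, this limit changes sign at $a_k$. Given a small $\e>0$, for every sufficiently small $s\ne0$ there is therefore $a\in(a_k-\e,a_k+\e)$ with $h(a,s)=0$. The corresponding domain solves \eqref{problem}, and it is smooth by (R2). It is not an annulus, because it is $G$-invariant and $\eta_\oo$ is not constant.
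\end{proof}

%----------------------------------------------------------------
\section{Planar solutions with $m$ maximum points}\label{sec:plane}

In this section $n=2$, the numbers $p\in(1,\infty)$ and $m\ge2$ are fixed, and $\theta$ is the polar angle. We perturb the annuli $\{\rho-1<r<\rho+1\}$, and write $\Om_{\rho,\eta}$ and $N_\mu(\rho,\eta)$ accordingly. By Corollary \ref{cor:stable} and Proposition \ref{prop:spec}, we can fix $\rho_0>1$ for which all the matrices $Q_k$, $k\ge2$, are positive definite. We only consider $\rho\ge\rho_0$.

All pairs $\eta$ are assumed to be even, $2\pi/m$-periodic and mean-free. Let $\cK$ be the closed cone of pairs whose components are both nonincreasing on $[0,\pi/m]$. We measure amplitudes by
\[
\|\eta\|_\rho=\|\eta(\,\cdot\,/\rho)\|_{C^{2,\alpha}(\R)}.
\]
We call $(\mu,\rho,\eta)$ a \emph{monotone solution} if
\[
N_\mu(\rho,\eta)=0,\qquad\eta\in\cK\setminus\{0\},\qquad\|\eta\|_\rho\le\delta_0,\qquad0<\mu\le\mu_0,
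\]
where $\delta_0$ and $\mu_0$ are small constants depending only on $p$ and $m$.

Comparison with a larger annulus bounds the corresponding function $u$. Comparison with interior discs bounds $|\N u|$ from below on the boundary. By (R1) and (R2), the $C^{1,\beta}$ norm of $u$ and each derivative of $\eta(\cdot/\rho)$ are then bounded, uniformly among monotone solutions. By Proposition \ref{prop:lin}, we may also assume that there is no monotone solution with $\rho=\rho_0$.

\subsection{The regularized problem}

\begin{lemma}\label{lem:nodal}
If $(\mu,\rho,\eta)$ is a monotone solution, then $u_\theta<0$ for $0<\theta<\pi/m$, the pair $\eta$ lies in the interior of $\cK$, and $\rho\le C(\mu)$.
\end{lemma}

\begin{proof}
Let $A=D\A_\mu(\N u)$. The function $v=-u_\theta$ solves the uniformly elliptic equation $\dv(A\N v)=0$ in $\Om'=\Om_{\rho,\eta}\cap\{0<\theta<\pi/m\}$. It vanishes on the two straight sides and equals $-|u_r|\eta_*'\ge0$ on the two arcs. Hence $v>0$ in $\Om'$. Since $u$ and $|\N u|$ are constant on each arc, we have $\pa_\nu v=(u_{\nu\nu}/u_\nu)\,v$ there. By the equation for $u$, this is the same as
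\begin{equation}\label{robin}
A\N v\cdot\nu=\frac{2-|\A_\mu(\N u)|\dv\nu}{|\N u|}\;v .
\end{equation}
Hopf's lemma now excludes zeros of $v$ on the open arcs, so that $\eta_*'<0$ in $(0,\pi/m)$.

Suppose that $\eta_*''=0$ at an endpoint. Then $\N v=0$ at the corresponding corner. The pure second derivatives of $v$, along and across the symmetry axis, vanish there because $v$ is odd. The mixed derivative vanishes too, as we see by differentiating \eqref{robin} along the arc. The corner is a right angle, and $A$ is diagonal along the axis. So this contradicts Serrin's corner lemma \cite[Lemma 2]{Serrin}, according to which the first and second derivatives of a positive solution cannot all vanish at such a zero. Thus $\eta$ is an interior point of $\cK$.

For large $\rho$ and small $\delta_0$, the curvature $\dv\nu$ is small, and the coefficient in \eqref{robin} is at least some $c>0$. Fix a nonzero $\chi=\chi(\theta)\in C_c^\infty(0,\pi/m)$. Testing the equation for $v$ with $\chi^2/v$, we get
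\[
c\int_{\pa\Om'}\chi^2\le\int_{\Om'}A\N v\cdot\N\frac{\chi^2}v\le\int_{\Om'}A\N\chi\cdot\N\chi.
\]
The left-hand side is of order $\rho$, while the right-hand side is at most $C(\mu)/\rho$.
\end{proof}

\begin{prop}\label{prop:cont}
For every $\mu\in(0,\mu_0]$ and $\delta\in(0,\delta_0]$, there is a monotone solution $(\mu,\rho,\eta)$ with $\|\eta\|_\rho=\delta$.
\end{prop}

\begin{proof}
Since $\mu>0$, the map $N_\mu$ is smooth, by Schauder theory. At each of its zeros, $\pa_\eta N_\mu$ is a Dirichlet-to-Neumann operator, up to positive factors and lower order terms. It is therefore Fredholm of index zero.

The operator $\cL_\rho=\pa_\eta N_\mu(\rho,0)$ acts on $\xi\cos k\theta$ through a positive diagonal matrix times a symmetric matrix $Q_k^\mu(\rho)$. The latter is obtained as in \eqref{form}, with $(p-1)\omega$ and $\omega$ replaced by the radial and tangential eigenvalues of $D\A_\mu(\N U)$. It has the following properties.
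\begin{itemize}
\item[(a)] It is strictly increasing in $k$, and by Hopf's lemma its off-diagonal entries are negative. In particular, its least eigenvalue has an eigenvector with positive entries.
\item[(b)] $Q^\mu_m(\rho_0)$ is positive definite if $\mu_0$ is small, by \eqref{strict}.
\item[(c)] $Q^\mu_m(\rho)$ has a negative eigenvalue for all $\rho\ge\rho_1=\rho_1(\mu)$. Indeed, when the form is tested with a constant, the integral is $O(1/\rho)$ and the negative boundary terms are of order $\rho$.
\end{itemize}

Let $\ell(\phi)=\sum_*\big(\phi_*(0)-\phi_*(\pi/m)\big)$. For $s\ge0$ and $\ell(\phi)=1$, define
\[
\mathcal G(s,\rho,\phi)=s^{-1}N_\mu(\rho,s\phi),\qquad\mathcal G(0,\rho,\phi)=\cL_\rho\phi.
\]
This map is smooth, and it is Fredholm of index one near its zeros. Let $\mathcal Z$ be the set of zeros with $\rho\ge\rho_0$, $\phi\in\cK$ and $\|s\phi\|_\rho\le\delta$.

If $(0,\rho,\phi)\in\mathcal Z$, then the coefficient $\xi$ of $\cos m\theta$ in $\phi$ is a nonzero vector with nonnegative entries, and $Q_m^\mu(\rho)\xi=0$. By (a), its entries are positive, $Q^\mu_m(\rho)\ge0$, and $Q^\mu_k(\rho)>0$ for $k>m$. Thus $\phi=\xi\cos m\theta$ lies in the interior of $\cK$. Moreover, $\rho_0<\rho<\rho_1$ by (b) and (c).

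The set $\mathcal Z$ is compact. Indeed, along a sequence in $\mathcal Z$, the parameter $\rho$ is bounded by Lemma \ref{lem:nodal}, and $\eta=s\phi$ is precompact by the uniform estimates. This suffices if $s=\ell(\eta)$ stays away from zero. If $s\to0$, then $\eta\to0$, because $\|\phi_*\|_\infty\le1$. Therefore $\cL_\rho\phi=o(\|\phi\|)$. The Fredholm estimate $\|\phi\|\le C(\|\cL_\rho\phi\|_{C^{1,\alpha}}+\|\phi\|_\infty)$ then shows that $\phi$ is bounded, and in turn precompact.

Suppose that the statement is false. Then $\mathcal Z$ is the zero set of $\mathcal G$ in the relatively open set
\[
\{s\ge0,\ \rho>\rho_0,\ \phi\in{\rm int}\,\cK,\ \|s\phi\|_\rho<\delta\}.
\]
Fredholm maps are locally proper. By the Sard--Smale theorem \cite{Smale}, the part near $\mathcal Z$ of the preimage of a generic small value is a compact one-dimensional manifold, with boundary in $\{s=0\}$. Hence the degree modulo $2$ of $\mathcal G(0,\cdot,\cdot)$ near $\mathcal Z\cap\{s=0\}$ is zero.

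Near that set, $\cL_\rho$ is invertible on the modes $k>m$. So the degree in question equals, modulo $2$, the Brouwer degree at $0$ of the map
\[
(\rho_0,\rho_1)\times(0,1)\ni(\rho,t)\longmapsto Q^\mu_m(\rho)\binom t{1-t}.
\]
By (a) and (c), the images of points on the sides $t=0$, $t=1$ and $\rho=\rho_1$ have a negative entry. By (a) and (b), the side $\rho=\rho_0$ is mapped to a segment which joins the second quadrant to the fourth, and each of whose points has a positive entry. The image of the boundary thus crosses the ray $\R_+(1,1)$ exactly once. The Brouwer degree is $\pm1$, a contradiction.
\end{proof}

\subsection{Removing the regularization}
The next lemma prevents the ring from becoming infinitely thin at a fixed amplitude.

\begin{lemma}\label{lem:thin}
If $(\mu_j,\rho_j,\eta_j)$ are monotone solutions with $\mu_j\to0$ and $\rho_j\to\infty$, then $\|\eta_j\|_{\rho_j}\to0$.
\end{lemma}

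\begin{proof}
We may pass to a subsequence along which the value of $|\A_{\mu_j}(\N u_j)|$ on the outer wall converges to some $d>0$. We centre coordinates $(x,y)$ at the point with $r=\rho_j$ on one of the rays $\theta=0$ or $\theta=\pi/m$, with the $y$-axis along that ray. Along a subsequence, the domains converge locally smoothly to a band
\[
\{-1-h_\ii(x)<y<1+h_\oo(x)\}.
\]
The functions $u_j$ converge locally in $C^1$ to a solution $u$ of \eqref{problem} in this band. The functions $h_\ii$, $h_\oo$ and $u$ are even in $x$, and for $x>0$ they are all monotone in $x$ in the same sense. Moreover, $|h_*|,|h_*''|\le\delta_0$.

By monotonicity, as $x\to\infty$ the solution converges in $C^1$ to the one-dimensional solution in a straight strip. For the latter, $|\A(\N u)|$ equals the width of the strip on both walls. So this width is $d$, we have $|\A(\N u)|=d$ on both walls of the band, and the flux of $\A(\N u)$ across $\{x=L\}$ tends to zero as $L\to\infty$.

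Put $g_*=h_*-h_*(\infty)$. The divergence theorem on the part of the band where $0<x<L$ gives
\[
2\int_0^L(g_\ii+g_\oo)\,dx=d\sum_*\int_0^L\Big(\sqrt{1+g_*'^2}-1\Big)dx+o(1).
\]
Integrating by parts, we find $\int_0^Lg_*'^2\le\delta_0\int_0^L|g_*|+o(1)$. Since $g_\ii$ and $g_\oo$ have the same constant sign, it follows that
\[
\Big(2-\frac{d\,\delta_0}2\Big)\int_0^L(|g_\ii|+|g_\oo|)\,dx\le o(1).
\]
As $d\le2+2\delta_0$, the band is straight and has width $d$.

Thus the widths of $\Om_{\rho_j,\eta_j}$ along the two rays both tend to $d$. Their difference is the sum of the oscillations of the two components of $\eta_j$. Hence $\eta_j\to0$ uniformly, and we conclude by interpolation with the uniform bounds on higher derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Fix $\delta\in(0,\delta_0]$ and let $\mu\to0$ in Proposition \ref{prop:cont}. By Lemma \ref{lem:thin}, $\rho$ stays bounded. By the uniform estimates, a subsequence converges to a solution $(\Om_{\rho,\eta},u)$ of \eqref{problem}. It has analytic boundary, it is invariant under $D_m$, and
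\[
\|\eta\|_\rho=\delta,\qquad u_\theta\le0\quad\text{for }0\le\theta\le\pi/m.
\]
A similarity between two such domains fixes the origin and preserves the mean width $2$. Hence different values of $\delta$ give non-similar domains. If $p\le3/2$, Theorem \ref{thm:rigid} forces $\rho\to\infty$ as $\delta\to0$, so that $\rho^{-1}\Om_{\rho,\eta}$ converges to the unit circle.

It remains to prove that ${\rm MAX}(u)$ consists of one point on each of the rays $\theta\in(2\pi/m)\mathbb Z$. This also shows that the symmetry group is exactly $D_m$.

\smallskip
\emph{Step 1: the ray $\theta=0$ contains at most one critical point.}
For the regularized solutions, consider the map $\Theta(x)=x+\A_\mu(\N u)$, and let $A=D\A_\mu(\N u)$. The matrix
\[
A^{-1/2}D\Theta\,A^{1/2}=I+A^{1/2}D^2u\,A^{1/2}
\]
is symmetric and trace free. Hence $|D\Theta|^2\le-C(p)\det D\Theta$, that is, the complex conjugate of $\Theta$ is quasiregular. This property passes to the limit $\mu\to0$. Nonconstant quasiregular maps are discrete and have positive local degree at every point; see \cite{AIM}.

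Let $U$ be the radial solution in $\Om_{\rho,0}$, with core radius $R$. The comparison principle gives $|u-U|\le C\delta$. By (R1), $\N u-\N U$ is small, uniformly in $\rho$, if $\delta_0$ is small. By \eqref{model}, on a disc $D$ of fixed radius centred at $(R,0)$, the map $\Theta$ is then uniformly close to the inversion $R^2x/|x|^2$. Counting preimages by means of the degree, we see that $\Theta$ is injective on the concentric disc $D'$ of half the radius. It maps the symmetry axis into itself and, like the inversion, reverses its orientation. So it has at most one fixed point on the axis in $D'$. The fixed points of $\Theta$ are the critical points of $u$, and those on the ray lie in $D'$ because $\N u$ is close to $\N U$.

\smallskip
\emph{Step 2: there is no maximum point with $0<\theta\le\pi/m$.}
Otherwise, by monotonicity, ${\rm MAX}(u)$ contains an open arc $\gamma$ of a circle $\{r=\bar R\}$, lying inside the sector. Let $v=\max u-u\ge0$ and $t=r-\bar R$, so that $\Delta_pv=2$ and $v_\theta\ge0$. The Harnack inequality $\sup_{B_s}v\le C(\inf_{B_s}v+s^{p'})$, see \cite{SerrinH}, gives $v\le C|t|^{p'}$ near compact subarcs of $\gamma$.

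Every blow-up of $v$ of order $p'$, at points of such a subarc, satisfies the same bound in the whole plane and is monotone in the tangential variable. Its two limits at tangential infinity are one-dimensional solutions with zero Cauchy data at $t=0$. Both equal $2^{p'-1}|t|^{p'}/p'$, and hence so does the blow-up. Therefore, as $t\to0$ with $t\ne0$, locally uniformly along $\gamma$,
\begin{equation}\label{blow}
v_r=(1+o(1))\,{\rm sgn}(t)\,|2t|^{p'-1},\qquad v_\theta=o(|t|^{p'-1}),\qquad|D^2v|\le C|t|^{p'-2}.
\end{equation}

Fix a point of $\gamma$, with angle $\theta_0$, and one side of $\gamma$. Let $e$ be the unit normal at that point which is directed towards the chosen side. On that side, consider a small box $\mathcal B=\{|\theta-\theta_0|<\e_0,\ 0<|t|<t_0\}$. The operator $L=\dv(D\A(\N v)\N\,\cdot\,)$ is locally uniformly elliptic in $\mathcal B$, and
\[
Lv_\theta=L(\pa_ev)=0,\qquad Lv=2(p-1).
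\]
Choose a smooth $\chi(\theta)$ with $\chi(\theta_0)=1$ and $\chi(\theta_0\pm\e_0)=-1$. By \eqref{blow}, $L(\chi\,\pa_ev)$ is bounded. Thus $h=\chi\,\pa_ev+Kv$ satisfies $Lh\ge0$ for a large constant $K$. Since $v\le C|t|\,\pa_ev$, after decreasing $t_0$ we have $h\le0$ on the lateral sides of $\mathcal B$. Both $h$ and $v_\theta$ vanish on $\gamma$.

If $v_\theta\not\equiv0$ in $\mathcal B$, then $v_\theta$ has a positive minimum on the side $|t|=t_0$, by the strong maximum principle in a slightly larger box. The maximum principle then gives $v_\theta\ge ch$ in $\mathcal B$, for some $c>0$. On $\theta=\theta_0$ this contradicts \eqref{blow}.

Hence, on both sides of $\gamma$, the function $u$ coincides locally with a radial solution having core radius $\bar R$. The gradient of that solution does not vanish for $r\ne\bar R$. By analyticity, the coincidence propagates along the ray $\theta=\theta_0$ up to the two walls. Each wall thus contains an arc of a circle centred at the origin and, being analytic, is such a circle. This contradicts $\eta\ne0$ and completes the proof.
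\end{proof}

%----------------------------------------------------------------
\end{document}
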